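\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\renewcommand{\subset}{\subseteq}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\red}{\mathrm{red}}

\title[The exact minimum degree for three monochromatic cycles]{The exact minimum degree for partitioning a 2-edge-coloured graph into three monochromatic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

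\begin{document}

\begin{abstract}
Pokrovskiy conjectured that every $2$-edge-coloured $n$-vertex graph of minimum degree $2n/3$ has a vertex partition into three monochromatic cycles. Allen, B\"ottcher, Lang, Skokan and Stein proved this with $2n/3+o(n)$ in place of $2n/3$.

We prove the conjecture for all large $n$ and find the exact threshold: minimum degree $\lfloor 2n/3\rfloor$ suffices, and $\lfloor 2n/3\rfloor-1$ does not. We also show that four cycles suffice at minimum degree $(2/3-\beta)n$ for some $\beta>0$, but not at $11n/21-O(1)$. The latter disproves the asymptotic form of a second conjecture of Pokrovskiy.
\end{abstract}
\maketitle

\section{Introduction}

How many monochromatic cycles are needed to partition the vertices of a graph whose edges are coloured red and blue? As usual in this area, we regard the empty set, single vertices and single edges as cycles. For complete graphs, Lehel conjectured that one red and one blue cycle are enough. This was proved for large complete graphs by {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS} and by Allen~\cite{Allen}, and in full by Bessy and Thomass\'e~\cite{BT}.

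Many edges can be removed before more cycles become necessary. Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBGGS} conjectured that the conclusion holds for all $n$-vertex graphs of minimum degree $3n/4$. After approximate results in~\cite{BBGGS} and by DeBiasio and Nelsen~\cite{DN}, this was established for large $n$ by Letzter~\cite{Letzter}.

For smaller degrees, Pokrovskiy~\cite{Pok} conjectured that three cycles suffice down to $2n/3$, and four cycles down to $n/2$. Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP} showed that the number of cycles is unbounded at minimum degree $n/2$, but bounded at $n/2+C\log n$ for a suitable constant $C$. The second conjecture is therefore read as a statement about minimum degree $(1/2+\eps)n$. Both conjectures are recorded as open in the recent paper of Di Braccio and Patel~\cite{DP}, which treats many colours. The closest result to ours is that of Allen, B\"ottcher, Lang, Skokan and Stein~\cite{ABLSS}. They proved that, for every $\beta>0$ and large $n$, minimum degree $(2/3+\beta)n$ guarantees a partition into three monochromatic cycles, and they raised the problem of removing~$\beta$.

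We do this, and obtain the best possible bound for every large $n$.

\begin{theorem}\label{thm:main}
There is $n_0$ such that every $2$-edge-coloured graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\lfloor 2n/3\rfloor$ has a vertex partition into three monochromatic cycles.
\end{theorem}

The example in~\cite[Figure~1]{ABLSS} has minimum degree $2n/3-2$. Adding three vertices and a few edges to it closes the remaining gap.

\begin{proposition}\label{prop:sharp}
For every $n\ge14$ there is a $2$-edge-coloured $n$-vertex graph of minimum degree $\lfloor 2n/3\rfloor-1$ with no vertex partition into three monochromatic cycles.
\end{proposition}

Our proof also describes what happens a little below the threshold.

\begin{theorem}\label{thm:stability}
For every $\eta>0$ there are $\beta>0$ and $n_0$ such that every $2$-edge-coloured graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(2/3-\beta)n$ has a vertex partition into four monochromatic cycles. Three cycles suffice unless $V(G)$ has a partition into sets $A,M,C$ of size $(1/3\pm\eta)n$ with the following property. With at most $\eta n^2$ exceptions, the pairs inside $A$ and between $M$ and $C$ are blue edges, and the pairs inside $C$ and between $A$ and $M$ are red edges.
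\end{theorem}

So the threshold for four cycles, which is asked for in~\cite{ABLSS}, is below $2/3$. Contrary to Pokrovskiy's second conjecture, it is also above $1/2$.

\begin{proposition}\label{prop:five}
For every $n\ge28$ there is a $2$-edge-coloured $n$-vertex graph of minimum degree at least $11n/21-15$ with no vertex partition into four monochromatic cycles.
\end{proposition}

\subsection*{Organization}
Section~\ref{sec:outline} sketches the argument and Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:main} we state four lemmas and deduce both theorems from them. The lemmas are proved in Sections~\ref{sec:components}--\ref{sec:critical}, and the two propositions in Section~\ref{sec:constructions}. Section~\ref{sec:remarks} lists what remains open.

\section{Proof outline}\label{sec:outline}

We use the framework of~\cite{ABLSS}, which builds on the connected matching method of {\L}uczak~\cite{Luczak}. After applying the regularity lemma, we look for at most three monochromatic components of the reduced graph such that, in their union, every stable set has substantially more neighbours than elements. Under further conditions concerning parity and exceptional vertices, these components can be turned into the desired cycles. The balancing lemma, the notion of a contracting set, the division of the structural analysis into three cases, and the idea of joining components by bridges all come from~\cite{ABLSS}.

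We carry out the structural analysis at minimum degree $2n/3-o(n)$, where several of the inequalities used in~\cite{ABLSS} can become equalities. Three kinds of colourings resist the method. Two of them are versions of the extremal colourings of~\cite{ABLSS}, and we give short direct proofs for both.

Only the third kind, the one in Theorem~\ref{thm:stability}, needs the exact degree. It offers four natural cycles: a blue one in $A$, a red one between $A$ and $M$, a blue one between $M$ and $C$, and a red one in~$C$. If two of them can be merged, we are done. Otherwise each colour has a cut vertex, and we try to omit a cycle. If the cycle in $C$ cannot be omitted, then $M$ is small. The minimum degree then supplies extra edges at precisely those vertices that seem to need the cycle between $M$ and~$C$, and we try to omit that cycle instead. If this attempt and its mirror image both fail, some edge has to be both red and blue.

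\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $N_\chi(v)$ for the set of neighbours of $v$ in colour $\chi$, and $N_H(S)$ for the set of vertices with an $H$-neighbour in $S$. A set is \emph{stable} if it spans no edge. A \emph{red component} is a component of the spanning subgraph formed by the red edges, and similarly for blue. We allow empty components, and identify a subgraph with its vertex set when convenient. A \emph{cherry} is a path on three vertices, and its middle vertex is its \emph{centre}.

\subsection{Limits}
Until the end of Section~\ref{sec:critical}, the letter $G$ denotes a sequence of $2$-edge-coloured graphs whose order $n$ tends to infinity and whose minimum degree is at least $(2/3-o(1))n$. Vertices, sets and numbers are sequences too, unless they are called constants. To avoid passing to subsequences, we fix a non-principal ultrafilter on the index set. Limits, including those implicit in $o(\cdot)$, are taken along this ultrafilter, and a statement \emph{holds} if the set of indices for which it is true belongs to the ultrafilter.

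The \emph{measure} of $X\subset V(G)$ is $\mu(X)=\lim|X|/n$. A set of measure $0$ is \emph{null}, and \emph{almost all} means all but a null set. We write $X\approx Y$ if $X$ and $Y$ differ by a null set, and put $\mu_\chi(v,X)=\mu(N_\chi(v)\cap X)$. The degree condition says that
\begin{equation}\label{eq:degree}
\text{the non-neighbours of any vertex form a set of measure at most $1/3$.}
\end{equation}
An estimate that holds for every choice of a vertex or a set holds uniformly, since we may make the worst choice at each index. For instance, if $\mu_\chi(v,X)>0$ for all $v\in Y$, then there is a constant $c>0$ such that all $v\in Y$ have $|N_\chi(v)\cap X|\ge cn$. We also use the following consequence of double counting. If every vertex of $X$ is adjacent to almost all of $Y$, then, after deleting a null set from $Y$, every vertex of $Y$ is adjacent to almost all of $X$. The same is true within one colour.

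\subsection{Perfect 2-matchings}
A \emph{perfect $2$-matching} is a spanning subgraph each of whose components is a single edge or a cycle of length at least three. We quote two results on finite graphs.

\begin{theorem}[Tutte; see {\cite[Corollary~30.1a]{Schrijver}}]\label{thm:tutte}
A graph in which every stable set $S$ satisfies $|N(S)|\ge|S|$ has a perfect $2$-matching.
\end{theorem}

\begin{lemma}[Balancing lemma~\cite{ABLSS}]\label{lem:balance}
Let $0<\gamma\le1/2$ and $t\ge5m/\gamma$. Let $H$ be a connected $m$-vertex graph in which every non-empty stable set $S$ satisfies $|N(S)|\ge|S|+\gamma m$. Let integers $t_j=(1\pm\gamma/5)t$, for $j\in V(H)$, have even sum. Then there are integers $t_e\ge0$, for $e\in E(H)$, with $\sum_{e\ni j}t_e=t_j$ for all $j$.
\end{lemma}

\subsection{Hamiltonicity}
Let $X,Y\subset V(G)$ be equal or disjoint, and let $\cP$ be a family of disjoint paths with all ends in $X\cup Y$. The \emph{blocks} are the paths of $\cP$ and the remaining vertices of $X\cup Y$, viewed as one-vertex paths. The \emph{imbalance} is the number of blocks with both ends in $X$ minus the number with both ends in $Y$; it is zero if $X=Y$. For disjoint $X$ and $Y$, adding to $\cP$ a cherry with centre outside $X\cup Y$ raises the imbalance by one if its ends are in $Y$, and lowers it by one if they are in $X$.

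The next lemma follows by the rotation argument of Ore~\cite{Ore} and of Moon and Moser~\cite{MM}.

\begin{lemma}\label{lem:close}
Let $X,Y$ be equal or disjoint sets of the same positive measure, and let $\chi$ be a colour with $\mu_\chi(x,Y)+\mu_\chi(y,X)>\mu(X)$ for all $x\in X$ and $y\in Y$. Let $\cP$ be a family of disjoint paths of colour $\chi$, with ends in $X\cup Y$ and with null union. If the imbalance is zero, then there is a cycle of colour $\chi$ with vertex set $X\cup Y\cup V(\cP)$.
\end{lemma}

\begin{proof}
Orient the blocks and arrange them cyclically. A \emph{joint} is the last vertex of a block together with the first vertex of the next. As the imbalance is zero, we can make every joint consist of a vertex of $X$ and a vertex of $Y$. Subject to this, maximize the number of joints that are edges of colour $\chi$.

Suppose that a joint with vertices $x\in X$ and $y\in Y$ is not such an edge. Go from $y$ to $x$ through all blocks, and consider the joints at which we step from some $y'\in Y$ to some $x'\in X$. They pair almost all of $Y$ with almost all of $X$. By the degree condition, one of them has $y'\in N_\chi(x)$ and $x'\in N_\chi(y)$. Reversing the stretch from $x'$ to $x$ gives a better arrangement, a contradiction.
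\end{proof}

The degree condition survives the deletion of null sets. We shall apply the lemma to what remains of $X$ and $Y$ after other cycles have taken a null set of vertices.

\begin{lemma}\label{lem:dense}
Suppose that there are $\Omega(n^2)$ edges of colour $\chi$ between disjoint sets $U$ and $U'$, and let $\ell=o(n)$ be a non-negative integer. Then these edges contain a path of order $2\ell+1$ with both ends in $U$, and also a cycle of order $2\ell$.
\end{lemma}

\begin{proof}
Pass to a subgraph of linear minimum degree, and find the path greedily. For the cycle we may assume $\ell\ge1$. Take $w\in U'$ in this subgraph, and apply the first statement to its neighbourhood and $U'\sm\{w\}$. This gives a path of order $2\ell-1$, which $w$ closes to a cycle.
\end{proof}

\subsection{Regularity}
A pair $(U,W)$ is \emph{$\eps$-regular} if any $U'\subset U$ and $W'\subset W$ with $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$ have edge density within $\eps$ of that of $(U,W)$. The following is a standard consequence of the blow-up lemma~\cite{KSS}.

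\begin{lemma}\label{lem:blowup}
For every $\delta>0$ there are $\eps>0$ and $L_0$ such that the following holds. If $(U,W)$ is $\eps$-regular with $|U|=|W|\ge L_0$ and minimum degree at least $\delta|U|$, then any $u\in U$ and $w\in W$ are the ends of a spanning path of the pair.
\end{lemma}

We use the degree form of the regularity lemma for two colours~\cite[Theorems~1.10 and~1.18]{KS}. Given $\eps,d>0$, it partitions $V(G)$ into a set $V_0$ of size at most $\eps n$ and \emph{clusters} $V_1,\dots,V_m$ of a common size $L$, where $m\ge1/\eps$ is bounded in terms of $\eps$. It also provides a subgraph of $G-V_0$, with no edges inside clusters, in which every vertex has lost at most $(2d+\eps)n$ of its edges. In this subgraph every pair of clusters is $\eps$-regular in each colour, with density $0$ or at least $d$. The \emph{reduced multigraph} $\cG$ on $\{1,\dots,m\}$ has an edge $ij$ of colour $\chi$ when $(V_i,V_j)$ has density at least $d$ in that colour.

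We take $\eps\le d^2$, with $4\eps$ small enough for Lemma~\ref{lem:blowup} with $\delta=d^2/10$. We let $d\to0$ so slowly that $n$ remains sufficiently large in terms of $d$, $\eps$ and $m$. We call the vertices of $\cG$ clusters as well, and identify a set of clusters with its union. Then, for each colour $\chi$,
\begin{equation}\label{eq:transfer}
\text{almost all $\chi$-neighbours of any $v\in V_j$ lie in clusters joined to $j$ in colour $\chi$.}
\end{equation}
In particular, \eqref{eq:degree} holds in $\cG$. We allow ourselves to move a null set of clusters into $V_0$. This keeps $V_0$ null and preserves \eqref{eq:degree} and~\eqref{eq:transfer}.

\section{Main lemmas and proof of the main theorem}\label{sec:main}

Let $H$ be a graph on $V(\cG)$. A non-empty stable set $S$ of $H$ is \emph{contracting} if $\mu(N_H(S))\le\mu(S)$. As $S$ and $N_H(S)$ are disjoint, a contracting set satisfies
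\begin{equation}\label{eq:half}
\mu(N_H(S))\le1/2.
\end{equation}

Let $K_1,\dots,K_k$ be monochromatic components of $\cG$. A vertex of $G$ is \emph{$c$-attached} if, for some~$i$, it sends at least $cn$ edges of the colour of $K_i$ into the clusters of $K_i$. It is \emph{attached} if this holds for some constant $c>0$. By \eqref{eq:degree}, all vertices are attached if the clusters lying in both a red and a blue member of the family have measure greater than $1/3$.

\begin{definition}[Good families]
Let $H$ be the graph on $V(\cG)$ formed by the edges of $K_1,\dots,K_k$. The family is \emph{odd} if every component of $H$ contains a non-bipartite $K_i$. It is \emph{good} if $H$ has no contracting set and one of the following holds.
\begin{enumerate}[(G1)]
\item $k\le3$, the family is odd, and all vertices are attached.
\item $k\le2$, the graph $H$ is connected, and all vertices are attached.
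\item $k\le2$, the family is odd, and there is a colour in which any two vertices that are not $\frac1{100}$-attached have a non-null common neighbourhood.
\end{enumerate}
\end{definition}

\begin{definition}[Extremal colourings]
Up to exchanging the colours, we call $G$
\begin{enumerate}[(a)]
\item \emph{split} if there are disjoint sets $X,Y$ of measure $1/2$ with $\mu_\red(x,Y)+\mu_\red(y,X)>1/2$ for all $x\in X$ and $y\in Y$;
\item \emph{cyclic} if there are disjoint sets $X_1,\dots,X_4$ of measure $1/4$ such that every $v\in X_i$ satisfies
\[
\mu_{\chi_i}(v,X_i),\quad \mu_{\chi_i}(v,X_{i+1}),\quad \mu_{\chi_{i-1}}(v,X_{i-1})\ \ge\ 1/6,
\]
where indices are taken modulo $4$, and $\chi_i$ is red for odd $i$ and blue for even $i$;
\item \emph{critical} if there are disjoint sets $A_0,M_0,C_0$ of measure $1/3$ such that every vertex of $A_0$ is blue to almost all of $A_0$ and red to almost all of $M_0$, every vertex of $M_0$ is red to almost all of $A_0$ and blue to almost all of $C_0$, and every vertex of $C_0$ is blue to almost all of $M_0$ and red to almost all of $C_0$.
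\end{enumerate}
\end{definition}

\begin{lemma}[Finding components]\label{lem:components}
Either $G$ is split, cyclic or critical, or $\cG$ has a good family after the removal of a null set of clusters.
\end{lemma}

\begin{lemma}[Building the cycles]\label{lem:cycles}
If $\cG$ has a good family, then $G$ has a partition into three monochromatic cycles.
\end{lemma}

\begin{lemma}[Split and cyclic colourings]\label{lem:easy}
If $G$ is split or cyclic, then it has a partition into three monochromatic cycles.
\end{lemma}

\begin{lemma}[Critical colourings]\label{lem:critical}
If $G$ is critical, then it has a partition into four monochromatic cycles. If also $\delta(G)\ge\lfloor2n/3\rfloor$, then three cycles suffice.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
If Theorem~\ref{thm:main} fails, let $G$ be a sequence of counterexamples with $n\to\infty$. The four lemmas show that some member of the sequence has a partition into three monochromatic cycles, a contradiction.

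If Theorem~\ref{thm:stability} fails for some $\eta$, take a sequence of counterexamples with $\beta\to0$ and $n\to\infty$. If it is not critical, the first three lemmas give a partition into three cycles. If it is critical, Lemma~\ref{lem:critical} gives a partition into four cycles, and the sets $A_0$, $V(G)\sm(A_0\cup C_0)$ and $C_0$ have the stated property. Either way we have a contradiction.
\end{proof}

\section{Finding components: The proof of Lemma~\ref{lem:components}}\label{sec:components}

We assume that $G$ is not split, cyclic or critical, and find a good family.

\begin{claim}
Some two monochromatic components cover almost all of $\cG$.
\end{claim}

\begin{proof}
View each cluster as an edge joining its red component to its blue component. By K\H onig's theorem, either two components cover $\cG$, or there are distinct red components $R_1,R_2,R_3$ and distinct blue components $B_1,B_2,B_3$ with $R_i\cap B_i\ne\es$ for all $i$. In the second case write $r_i=\mu(R_i)$, $b_j=\mu(B_j)$ and $x_{ij}=\mu(R_i\cap B_j)$, and assume $r_1\ge r_2\ge r_3$.

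Whenever $R_i\cap B_j\neq\es$ we have $r_i+b_j-x_{ij}\ge2/3$. Summing over $i=j$ gives $\sum r_i=\sum b_i=1$, as well as $x_{ii}=0$ and $r_i+b_i=2/3$ for all $i$. Hence $x_{ij}>0$ implies $r_i>r_j$, and so $i<j$. Therefore $R_1\cup B_3$ has measure $1$.
\end{proof}

If some component has measure $1$, we are in Case~1. If not, but some red and blue components together have measure $1$, we are in Case~2. Otherwise two components of the same colour together have measure $1$, and we are in Case~3. In each case we remove the clusters outside the chosen one or two components, which does not alter those components. From now on, components are taken in the remaining multigraph.

\subsection{Case 1: A spanning component}
Let $R$ be a spanning component, say red. List the blue components as $B_1,B_2,\dots$ by decreasing order, and put $b_i=\mu(B_i)$.

\begin{claim}\label{cla:contract}
Let $H$ be the union of $R$ and some blue components, and let $S$ be contracting in $H$. Put $N=N_H(S)$ and $\nu=\mu(N)$, and let $Q_1,\dots,Q_t$ be the blue components meeting $S$. Then no $Q_i$ is among the chosen components, and $\mu(Q_i\sm N)\ge2/3-\nu\ge1/6$. Moreover,
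\begin{enumerate}[(a)]
\item if $t=1$, then $\mu(Q_1\sm N)\ge\max\{\mu(S),2/3-\nu\}\ge1/3$;
\item if $t=2$, then $Q_1\cup Q_2$ contains almost all clusters outside $N$;
\item if $B_1$ is among the chosen components, then $t\le2$.
\end{enumerate}
\end{claim}

\begin{proof}
A cluster of a chosen blue component keeps all its edges in $H$, so it is not in $S$ by~\eqref{eq:half}. A cluster of $S\cap Q_i$ has all its neighbours in $N\cup Q_i$. This gives the first assertions and (a).

For (b), if $\nu\le1/3$ then $2(2/3-\nu)\ge1-\nu$, and we are done. Otherwise $\mu(S)>1/3$, so every cluster outside $N$ has a neighbour in $S$, necessarily a blue one.

For (c), suppose $t\ge3$. Then $3(2/3-\nu)\le1-\nu$, which forces $\nu=\mu(S)=1/2$, $t=3$ and $\mu(Q_i\sm N)=1/6$. By \eqref{eq:transfer}, every vertex of $G$ in $S$ is adjacent to almost all of $N$. After deleting a null set, every vertex in $N$ is adjacent to almost all of $S$. Its blue neighbours there have measure at most $1/6$, so its red neighbours there have measure at least $1/3$. Also, $\mu(Q_i)\le b_1$ and $\mu(Q_i)+b_1\le2/3$, so $\mu(Q_i)\le1/3$. Hence $\mu_\red(v,N)\ge1/3$ for every vertex $v$ in $S$. Thus $G$ is split, a contradiction.
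\end{proof}

Suppose for a moment that $R$ is bipartite, with classes $X,Y$ and $\mu(X)\ge1/2$. Then $X$ is contracting in $H$ unless it meets a chosen blue component. Every cluster of $X$ has blue neighbours of measure at least $2/3-\mu(Y)$ in $X$. Hence
\begin{equation}\label{eq:bip}
\begin{gathered}
\text{if a bipartite blue component meets $X$, then each of its}\\
\text{two classes has measure at least $2/3-\mu(Y)$ in $X$.}
\end{gathered}
\end{equation}

\begin{claim}
If $R\cup B_1$ has no contracting set, then $R,B_1$ is a good family.
\end{claim}

\begin{proof}
A vertex that is not $\frac1{100}$-attached has blue neighbourhood of measure greater than $1/2$. So (G3) holds unless $R$ and $B_1$ are both bipartite. In that case $B_1$ meets $X$. If $\mu(Y)<1/2$, then \eqref{eq:bip} gives $b_1>1/3$. If $\mu(Y)=1/2$, then $B_1$ also meets $Y$, and $b_1\ge2/3$. In both cases (G2) holds.
\end{proof}

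We may thus fix a contracting set $S_0$ of $R\cup B_1$. By Claim~\ref{cla:contract} it meets a blue component of measure at least $1/4$ other than $B_1$. So $b_1\ge b_2\ge1/4$, and all vertices are attached to the family $R,B_1,B_2$.

\begin{claim}
If $R\cup B_1\cup B_2$ has no contracting set, then $R,B_1,B_2$ is a good family.
\end{claim}

\begin{proof}
Condition (G1) holds unless all three components are bipartite. Suppose that they are.

First let $\mu(X)=\mu(Y)=1/2$. By \eqref{eq:bip}, each of $X$ and $Y$ meets exactly one of $B_1$ and $B_2$. So one of these lies in $X$ and the other in $Y$, and their classes have measure between $1/6$ and $1/3$. The remaining clusters have total measure at most $1/3$. Thus every blue neighbourhood has measure at most $1/3$, and $G$ is split by \eqref{eq:transfer}.

Now let $\mu(X)>1/2$. By \eqref{eq:bip}, one of $B_1,B_2$ has measure greater than $1/3$ in $X$. Every cluster of $X$ has a blue neighbour in this part, so the component contains $X$ and is $B_1$. Hence $S_0\subset Y$. The red neighbourhood of $S_0$ has measure $\nu\le\mu(S_0)<\mu(X)$. So some cluster of $X$ has no neighbour in $S_0$, which gives $\nu\le\mu(S_0)\le1/3$. Every blue component meeting $S_0$ lies in $Y$ and has measure at least $2/3-\nu\ge1/3$. It follows that $S_0\subset B_2$. If $S_0$ meets both classes of $B_2$, then $b_2\ge2(2/3-\nu)$. Otherwise $b_2\ge\mu(S_0)+2/3-\nu$. Either way $b_2\ge2/3$, which is impossible.
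\end{proof}

It remains to consider a contracting set $S$ of $R\cup B_1\cup B_2$. We use the notation of Claim~\ref{cla:contract}. If $t=2$, then part (b) gives
\[
1/2\ge\nu\ge b_1+b_2\ge\mu(Q_1)+\mu(Q_2)\ge1-\nu.
\]
So all four blue components have measure $1/4$, with $S\approx Q_1\cup Q_2$ and $N\approx B_1\cup B_2$. Vertices $v$ in $S$ have $\mu_\red(v,B_1\cup B_2)\ge5/12$, and vertices $v$ in $B_1\cup B_2$ have $\mu_\red(v,S)\ge1/6$. Then $G$ is split.

Hence $t=1$, and part (a) gives $b_1=b_2=b_3=1/3$. For $\{i,j,l\}=\{1,2,3\}$, let $S_i$ be a contracting set of $R\cup B_j\cup B_l$, if there is one, and let $N_i$ be its red neighbourhood. By Claim~\ref{cla:contract} we have $S_i\subset B_i$, with equality throughout (a). So $S_i\approx B_i$ and $\mu(N_i)=1/3$, and every cluster of $S_i$ is blue to almost all of $B_i$ and red to almost all of $N_i$.

Since $S_3$ exists, $B_3$ contains a triangle. If $S_1$ or $S_2$ does not exist, we therefore have a family satisfying (G1). Suppose that all three sets exist. If $N_i\cap B_j$ is not null, then some cluster of $S_j$ is red to almost all of $B_i$, so $N_j\approx B_i$. The same argument then gives $N_i\approx B_j$. Every $i$ has such a $j\ne i$, so we have partitioned three components into pairs. This is absurd.

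\subsection{Case 2: Two components of different colours}
Let a red component $R$ and a blue component $B$ cover $\cG$. Put $A=R\sm B$, $M=R\cap B$ and $C=B\sm R$. The sets $A$ and $C$ are not null and have no edges between them, so each has measure at most $1/3$. Blue edges meeting $A$ lie inside $A$, and red edges meeting $C$ lie inside $C$.

If $A$ has a subset of measure $1/3$ without red edges, and $C$ has one without blue edges, then $G$ is critical by \eqref{eq:degree} and \eqref{eq:transfer}. By symmetry we may assume that $A$ has no such subset. Let $R'$ be a largest red component inside $C$, replaced by $\es$ if it is null. We show that the non-empty members of $R,B,R'$ form a good family. Their union $H$ is connected.

Suppose that $S$ is contracting in $H$. By \eqref{eq:half}, $S\subset A\cup(C\sm R')$. A cluster in $C\sm R'$ has red neighbourhood of measure at most $\mu(R')$. So if $S$ meets $C$, then
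\[
2/3-\mu(R')\le\mu(N_H(S))\le\mu(S\cap A)+\mu(C)-\mu(R').
\]
If instead $S\subset A$, then $2/3-\mu(A)\le\mu(N_H(S))\le\mu(S)$. In both cases $\mu(S\cap A)\ge1/3$, contrary to our assumption on $A$.

To see that the family is odd, suppose that $R$ and $B$ are bipartite. Take $u\in A$ and $w\in C$. Their common neighbours are red to $u$ and blue to $w$. They therefore span no edge, and have measure at most $1/3$. Thus $N(u)\cup N(w)$ has measure $1$, and $w$ is adjacent to almost all of $C$. This holds for every $w\in C$. So any non-null subset of $C$ within one class of $B$ is connected in red and contains a red triangle. Consequently $R'$ is not null, and contains a triangle.

Finally, all vertices are attached if $\mu(M)>1/3$. Otherwise $A$, $M$ and $C$ all have measure $1/3$. A vertex attached to neither $R$ nor $B$ is then red to almost all of $C$, so (G1) holds if $R'\ne\es$. If $R'=\es$, then every vertex $v$ that is not $\frac1{100}$-attached has $\mu_\red(v,C)\ge1/3-1/50$, and (G3) holds.

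\subsection{Case 3: Two components of the same colour}
Let red components $R_1,R_2$ cover $\cG$, with $r:=\mu(R_2)\le1/2$. Let $B_1,\dots,B_t$ be the blue components meeting $R_2$. Each has measure at least $2/3-r$ in $R_1$, so $t\le3$. As we are not in an earlier case, $t\ge2$.

Suppose $t=3$. Then $r=1/2$, and each $B_j$ has measure $1/6$ in $R_1$. Every cluster of $R_1$ has blue neighbours of measure at least $1/6$ in $R_2$. So the $B_j$ cover $\cG$, and each has measure $1/3$. Hence all red neighbourhoods have measure at least $1/3$. It follows that both $R_i$ contain triangles and that $R_1\cup R_2$ has no contracting set. As in Case~1, (G3) holds with the colour blue.

So let $t=2$. Call $I_{ij}=R_i\cap B_j$ a \emph{cell}, and put $x_{ij}=\mu(I_{ij})$. Let $I_0\subset R_1$ be the set of clusters in no cell. These have no neighbours in $R_2$. So if $I_0\ne\es$, then $r\le1/3$ and $x_{11}+x_{12}\ge2(2/3-r)\ge1-r$. Thus $I_0$ is always null. No cell is null, as otherwise a red and a blue component would cover almost everything. Opposite cells have no edges between them, so
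\[
s_{ij}:=1/3-x_{ij}\ge0\qquad\text{and}\qquad s_{11}+s_{12}+s_{21}+s_{22}=1/3.
\]
In particular, $I_0\neq\es$ implies $\mu(R_1)=2/3$. By \eqref{eq:degree},
\begin{equation}\label{eq:slack}
\text{the non-neighbours of a cluster of $I_{11}$ outside $I_{22}$ have measure at most $s_{22}$,}
\end{equation}
and likewise for the other cells.

\begin{claim}
Any three of $R_1,R_2,B_1,B_2$ include a non-bipartite component.
\end{claim}

\begin{proof}
Suppose, say, that $R_1,B_1,B_2$ are bipartite. Take $u\in I_{12}$ and $w\in I_{21}$. Their common neighbours in $I_{11}$ span no edge, so they have measure at most $s_{22}$. The rest of $I_{11}$ has measure at least $x_{11}-s_{22}=s_{12}+s_{21}$. The non-neighbours of $w$ account for at most $s_{12}$ of this, so those of $u$ account for at least $s_{21}$. By \eqref{eq:slack}, $u$ is adjacent to almost all of $I_{12}$. As $u$ was arbitrary, $I_{12}$ contains a clique on five clusters. Its edges lie in $R_1\cup B_2$, but a union of two bipartite graphs is $4$-colourable.
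\end{proof}

Suppose that one of the four components has measure $2/3$. We may assume it is $R_1$, since the roles of the four components are symmetric when $I_0=\es$. Then $x_{11}=x_{12}=1/3$, and every cluster of $I_{2j}$ is blue to almost all of $I_{1j}$. A contracting set of $R_1\cup B_1\cup B_2$ would lie in $R_2$, and this is impossible because $x_{21},x_{22}<1/3$. So $R_1,B_1,B_2$ satisfy (G1).

We may now assume that $I_0=\es$ and that all four components have measure strictly between $1/3$ and $2/3$. Any three of them then form a good family, unless their union has a contracting set. Suppose that all four unions have one. When $R_i$ is omitted, the contracting set lies in $R_i$, and its parts in $I_{i1}$ and $I_{i2}$ have disjoint neighbourhoods. So one of these cells contains a set that is contracting in the blue graph. Call such a cell \emph{blue-weak}. In the same way, each $B_j$ contains a \emph{red-weak} cell.

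Let $S\subset I_{11}$ be contracting in the blue graph, with blue neighbourhood $N$. By \eqref{eq:slack},
\begin{equation}\label{eq:weak}
\begin{gathered}
\mu(S)\ge\mu(N\cap I_{21})\ge x_{21}-s_{22}=s_{11}+s_{12}>0,\\
\text{and if $\mu(S)>s_{12}$, then $I_{21}\subset N$.}
\end{gathered}
\end{equation}
So either $x_{11}=1/3$ or $\mu(S)\ge x_{21}$. In both cases $x_{11}\ge x_{21}$.

\begin{claim}
No cell is both blue-weak and red-weak.
\end{claim}

\begin{proof}
Let $S$ and $N$ be as above. Suppose that $T\subset I_{11}$ is contracting in the red graph, with red neighbourhood $N'$. By symmetry assume $\mu(S)\le\mu(T)$. A cluster of $S\sm N'$ would have no neighbour in $(T\cup I_{21})\sm N$. This set has measure at least $x_{21}>s_{22}$, contrary to \eqref{eq:slack}. So $S\subset N'$, and in particular $S\cap T=\es$.

The red version of \eqref{eq:weak} now gives $\mu(T)\ge\mu(S)+\mu(N'\cap I_{12})>s_{21}$, and hence $I_{12}\subset N'$. Therefore $\mu(T)\ge\mu(S)+x_{12}\ge s_{12}+x_{12}=1/3$. This gives $x_{11}\ge\mu(S)+\mu(T)>1/3$, a contradiction.
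\end{proof}

After relabelling, $I_{11}$ and $I_{22}$ are thus blue-weak, while $I_{12}$ and $I_{21}$ are red-weak. Then
\[
x_{11}\ge x_{21}\ge x_{22}\ge x_{12}\ge x_{11},
\]
so every cell has measure $1/4$. By \eqref{eq:weak}, so does each of the four contracting sets. Let $X_1,\dots,X_4$ be those in $I_{11},I_{12},I_{22},I_{21}$, in this order. By \eqref{eq:transfer}, a vertex of $X_i$ has a null neighbourhood in $X_{i+2}$. It therefore has neighbours of measure at least $1/6$ in each of the other three sets, and almost all of these edges have the required colours. So $G$ is cyclic. This contradiction proves Lemma~\ref{lem:components}.\qed

\section{Building the cycles: The proof of Lemma~\ref{lem:cycles}}\label{sec:cycles}

This section adapts the embedding argument of~\cite{ABLSS}. Let $K_1,\dots,K_k$ be a good family with union~$H$. We may discard members without edges. By Theorem~\ref{thm:tutte}, $H$ has a perfect $2$-matching. Cut each cluster into two equal halves, moving a vertex to $V_0$ if necessary, and let the halves inherit all edges of $\cG$. We double $\eps$, halve $d$, and update $m$ and $L$. The family is still good, and $H$ now has a perfect matching $\cM$. Write $j'$ for the partner of $j$. For each edge of $\cM$ fix a $K_i$ containing it, and consider the corresponding regular pair in the colour of this $K_i$.

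\smallskip\noindent\emph{Step 1: A reserve.}
Let $W$ consist of $V_0$ and, for each $j$, the at most $\eps L$ vertices of $V_j$ with fewer than $(d-\eps)L$ neighbours in the pair $(V_j,V_{j'})$. Then $W$ is null. Choose each vertex outside $W$ independently with probability $d$. By Chernoff's inequality we obtain a set $U$ such that $|U\cap V_j|\le2dL$, and every vertex of $V_j\sm W$ has at least $d^2L/2$ neighbours in $U\cap V_{j'}$. We do not use $U$ until the very end.

\smallskip\noindent\emph{Step 2: Covering $W$.}
Under (G1) or (G2), choose a constant $c>0$ such that all vertices are $c$-attached. Under (G3), let $c=1/100$. Partition $W$ into $W_1,\dots,W_k,Z$, where the vertices of $W_i$ are $c$-attached via $K_i$, and those of $Z$ are not $c$-attached. The set $Z$ can be non-empty only under (G3). In that case we cover it by one monochromatic cycle, linking consecutive vertices through common neighbours.

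Let $r=\lceil2/c\rceil$. By inclusion--exclusion, among any $r$ sets of size at least $cn$, two share at least $n/r^2$ elements. Start with the vertices of $W_i$ as one-vertex paths. While there are at least $r$ paths, we can join two of them through a common neighbour of their ends, in the colour of $K_i$. So $W_i$ is covered by fewer than $r$ paths of this colour, with ends in $W_i$.

These constructions need at most $|W|$ common neighbours, each chosen from linearly many candidates. Put $\lambda=\sqrt{(|W|+1)/n}=o(1)$. We avoid $W$, $U$, vertices already chosen, and clusters from which $\lambda L$ vertices have been chosen. This excludes only a null set. Thus the constructions are possible, and they cover $o(L)$ vertices of each cluster.

Each end of a path for $W_i$ has, in some cluster of $K_i$, at least $dL/2$ uncovered neighbours outside $U$ in the colour of $K_i$. If $W_i=\es$, regularity provides an uncovered vertex outside $U$ with this property, and we take it as the only path. For each end, set aside a \emph{target set} of $\lceil2\eps L\rceil$ such neighbours in one cluster; a one-vertex path gets two target sets. There are at most $6r$ target sets and $\eps=o(d)$, so we can make them disjoint.

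\smallskip\noindent\emph{Step 3: Choosing walks.}
For each $i$, orient the paths for $W_i$ and order them cyclically. Between the clusters of the target sets at any two consecutive ends, choose a walk in $K_i$ that uses every edge of $K_i$. These walks can be taken to have length bounded in terms of $m$, and hence $o(L)$. Let $\ell=\lfloor9L/10\rfloor$, and put
\[
t_j=(\text{number of uncovered vertices of }V_j)-(\text{number of visits to }j)-\ell.
\]
Then $t_j=(1+o(1))L/10$.

We make $\sum t_j$ even on every component of $H$. If the family is odd, we do so by inserting an odd cycle of a suitable $K_i$ into one of its walks. Under (G2) we do so by letting an uncovered vertex, outside $U$ and the target sets, form a cycle by itself.

As $H$ has no contracting set, there is a constant $\gamma>0$ for which Lemma~\ref{lem:balance} applies to each component of $H$. Let $t_e$ be the resulting integers. For each edge $e$ of $H$, take a walk using $e$ and insert $t_e$ extra trips back and forth along $e$. Now the number of uncovered vertices in every cluster exceeds the number of visits by exactly $\ell$.

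\smallskip\noindent\emph{Step 4: Embedding.}
We turn the walks, one at a time, into disjoint paths between the appropriate target sets. Call a vertex available if it is uncovered and lies outside $U$ and the target sets. Every cluster has at least $L/2$ available vertices at all times. At each step we choose a vertex with at least $dL/4$ available neighbours in the next cluster of the walk. The penultimate vertex is instead chosen with a neighbour in the final target set. By regularity each requirement excludes at most $\eps L$ candidates, so the process succeeds. We obtain a monochromatic cycle for each $K_i$, and at most three cycles in total.

Exactly $\ell$ vertices of each $V_j$ remain, including all of $U\cap V_j$ and none of $W$. For $jj'\in\cM$, one of the embedded walks contains an edge $uv$ of the pair $(V_j,V_{j'})$. The remaining vertices of these clusters, together with $u$ and $v$, form a balanced $2\eps$-regular pair of minimum degree at least $d^2L/2$. By Lemma~\ref{lem:blowup} we can replace $uv$ by a spanning path of this pair. Doing this for every edge of $\cM$ completes the partition.\qed

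\section{Split and cyclic colourings: The proof of Lemma~\ref{lem:easy}}\label{sec:easy}

\subsection{Case 1: Split colourings}
Let $X,Y$ be as in the definition. If $X$ or $Y$ spans a red edge, fix one such edge $e$ and avoid its vertices below. Every vertex outside $X\cup Y$ with at least $n/100$ red neighbours in $X$ or in $Y$ is made the centre of a red cherry with ends in that set. We choose these cherries to be disjoint, and call the family $\cP$. Let $Z$ be the set of other vertices outside $X\cup Y$. Each has blue neighbourhood of measure at least $2/3-1/50>0.64$.

By Lemma~\ref{lem:close}, it is enough to find two disjoint null monochromatic cycles that avoid $\cP$, cover $Z$ and leave imbalance zero. In particular, one such cycle leaving an even imbalance is enough. Indeed, $G[X]$ and $G[Y]$ have minimum degree at least $(1/6-o(1))n$, so Lemma~\ref{lem:dense} then supplies a second cycle of the right order on the larger side.

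Using common neighbours, we find a blue cycle on at most $2|Z|$ vertices covering $Z$. If $e$ exists, we can correct the parity by adding $e$ to $\cP$. If $|Z|\le1$, both $Z$ itself and $Z$ with one suitable extra vertex are cycles, and one of them gives the right parity. So assume that $|Z|\ge2$ and that all edges inside $X$ and inside $Y$ are blue.

Take a null blue path $P$ covering $Z$, with ends $z_1,z_2\in Z$. Let $N_i$ be the set of unused blue neighbours of $z_i$, and put $N=N_1\cap N_2$. We can close $P$ through a vertex of $N$. If $X$ or $Y$ contains an edge from $N_1$ to $N_2$, we can also close $P$ through that edge, and one of these two cycles leaves an even imbalance. So assume that there is no such edge.

Then $N\cap Y$ is not null. Otherwise $\mu(N_1\cap X)+\mu(N_2\cap X)>0.78$. This would give a vertex in $N\cap X$ and an $i$ with $\mu(N_i\cap X)>1/3$, and hence a forbidden edge. Similarly, $N\cap X$ is not null.

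By symmetry, assume that $P$ leaves imbalance $s\ge0$. The set $N\cap X$ spans no edge, so it sends $\Omega(n^2)$ blue edges to unused vertices of $X\sm N$. By Lemma~\ref{lem:dense} we can close $P$ through a path in $X$ whose order is whichever of $s$ and $s+1$ is odd. If it is $s+1$, we take a vertex of $Y$ as the second cycle. The imbalance is now zero.

\subsection{Case 2: Cyclic colourings}
Let $E$ be the null set of vertices outside $X_1\cup\dots\cup X_4$. Say that $v\in E$ \emph{sees} $X_i$ in a colour if it has at least $n/30$ neighbours of that colour in $X_i$. By \eqref{eq:degree}, $v$ sees at least three of the four sets. Define $f_i(v)$ by the first line that applies:
\[
f_i(v)=\begin{cases}
\phantom{-}1&\text{if $v$ sees $X_{i+1}$ in colour $\chi_i$,}\\
\phantom{-}0&\text{if $v$ sees $X_{i-1}$ in either colour, or $X_{i+2}$ in colour $\chi_i$,}\\
-1&\text{if $v$ sees $X_i$ in colour $\chi_i$,}\\
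-2&\text{if $v$ sees $X_i$ in colour $\chi_{i-1}$.}
\end{cases}
\]
We claim that $\sum_if_i(v)\ge0$. If $f_i(v)<0$, then $v$ does not see $X_{i-1}$, so it sees the other three sets and $f_j(v)\ge0$ for all $j\ne i$. It must see $X_{i+2}$ in colour $\chi_{i+1}$, so $f_{i+1}(v)=1$. If $f_i(v)=-2$, then also $f_{i-1}(v)=1$. This proves the claim.

By averaging, there is an $i$ with
\[
s:=|X_i|-|X_{i+1}|+\sum_{v\in E}f_i(v)\ge0.
\]
By symmetry we may take $i=1$. Make the vertices $v\in E$ the centres of disjoint cherries, each with the colour and end set that determine $f_1(v)$. Extend every red cherry with ends in $X_4$ by a red edge into $X_3$ at both ends. Extend every blue cherry with ends in $X_1$ by a blue edge into $X_4$ at both ends.

Each path is now blue with ends in $X_4$, red with ends in $X_3$, or red with ends in $X_1\cup X_2$. The paths of the last kind give imbalance exactly $s$ on what the other paths leave of $(X_1,X_2)$. We add to them a red path with $s=o(n)$ edges inside $X_1$, which makes the imbalance zero. Three applications of Lemma~\ref{lem:close} now give a blue cycle on $X_4$, a red cycle on $X_3$ and a red cycle on $X_1\cup X_2$, which together with their paths partition $V(G)$.\qed

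\section{Critical colourings: The proof of Lemma~\ref{lem:critical}}\label{sec:critical}

Let $A_0,M_0,C_0$ be as in the definition, and let $E$ be the null set of other vertices. The situation is unchanged if we exchange the two colours and at the same time exchange $A_0$ with $C_0$. We call this \emph{mirroring}. Paths and cherries in any one construction are always chosen to be disjoint.

\subsection{Bridges}
A \emph{red bridge} is a red path from $A_0\cup M_0$ to $C_0$. A \emph{blue bridge} is a blue path from $C_0\cup M_0$ to $A_0$.

\begin{claim}\label{cla:four}
The graph $G$ has a partition into four monochromatic cycles. If there are two disjoint bridges of the same colour, three cycles suffice.
\end{claim}

\begin{proof}
If there are two such bridges, we may assume that they are red and have their inner vertices in~$E$. Every other vertex of $E$ has at least $n/10$ neighbours of one colour in one of $A_0,M_0,C_0$. Make it the centre of a corresponding cherry.

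The red graphs on $(A_0,M_0)$ and on $C_0$ are almost complete. So we can greedily join the red cherries into two null red cycles, one running in $A_0\cup M_0\cup E$ and the other in $C_0\cup E$. If the bridges exist, we form a single red cycle instead, crossing along one bridge and returning along the other. We ensure that an edge between $A_0$ and $M_0$ and an edge inside $C_0$ are used.

By replacing one of these two edges with a longer red path, we can use any prescribed number $o(n)$ of further vertices of $C_0$, or of $M_0$ along with equally many of $A_0$. We do this so that the blue cherries with ends in $M_0\cup C_0$ give imbalance zero on the rest of $(M_0,C_0)$. Lemma~\ref{lem:close} covers all remaining vertices by two blue cycles, one on $(M_0,C_0)$ and one on $A_0$.
\end{proof}

From now on suppose that $\delta(G)\ge\lfloor2n/3\rfloor$ and that there is no partition into three monochromatic cycles. Put $\Delta=\lceil n/3\rceil-1$. Then
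\begin{equation}\label{eq:Delta}
\text{each vertex is non-adjacent to at most $\Delta$ others, and }n\ge3\Delta+1.
\end{equation}
By Claim~\ref{cla:four} and Menger's theorem, some vertex $x$ lies on all red bridges and some vertex $y$ lies on all blue bridges. Possibly $x=y$. We move $x$ and $y$ into $E$. Now there is no edge between $A_0$ and~$C_0$.

\subsection{Classifying the vertices}
Choose $\tau=o(n)$ with $|E|=o(\tau)$. In this section, a vertex \emph{sees} one of $A_0,M_0,C_0$ in a colour if it has at least $\tau$ neighbours of that colour in the set. By increasing $\tau$, we may assume that whenever $x$ or $y$ sees a set in a colour, these neighbours form a non-null set.

Let $Q^\circ$ be the set of vertices of $E$ that see $A_0$ in neither colour. Each of them is adjacent to almost all of $M_0\cup C_0$. They may still send a few edges to $A_0$, and we separate the vertices that can make use of these edges from the others.

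\begin{claim}\label{cla:Q}
There is a set $Q$ with $C_0\subset Q\subset C_0\cup Q^\circ$ and $|Q|\le\Delta$ such that the vertices of $Q^\circ\sm Q$ see $C_0$ in blue, and are the centres of disjoint red cherries with ends in $A_0\sm N_G(Q)$.
\end{claim}

\begin{proof}
Let $Q_1=Q^\circ\cap\{x,y\}$ and $A_1=A_0\sm N_G(Q_1)$. Take a maximal set $Q_2\subset Q^\circ\sm Q_1$ with $|N_G(Q_2)\cap A_1|\le2|Q_2|$, and put $Q=C_0\cup Q_1\cup Q_2$. The set $N_G(Q)\cap A_0$ is null. So some vertex of $A_0$ has no neighbour in $Q$, and $|Q|\le\Delta$.

By maximality, every $J\subset Q^\circ\sm Q$ has at least $2|J|$ neighbours in $A_0\sm N_G(Q)$. Hall's theorem now gives the cherries. Let $v$ be a centre, so $v\notin\{x,y\}$. Since $v$ is on no red bridge, it has a blue neighbour in $M_0\cup C_0$. Since it is on no blue bridge, its edges to $A_0$ are red. It then has no red neighbour in $C_0$, and so sees $C_0$ in blue.
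\end{proof}

Mirroring gives a set $P\supseteq A_0$ with $|P|\le\Delta$, and blue cherries with ends in $C_0\sm N_G(P)$ whose centres see $A_0$ in red. We call the cherries of both families \emph{stored}. Every vertex of $P$ is adjacent to almost all of $A_0\cup M_0$, and $P\cap Q=\es$.

We partition $P$ into $A,A',A'',A^*$ and $Q$ into $C,C',C'',C^*$. We put $A_0$ into $A$ and $C_0$ into $C$, and assign the other vertices as follows.
\[
\begin{array}{c|cccc}
v\in P\cap E&A&A'&A''&A^*\\\hline
\text{sees $A_0$ in red}&\text{no}&\text{yes}&\text{yes}&\text{no}\\
\text{sees $M_0$ in red}&\text{yes}&\text{yes}&\text{no}&\text{no}
\end{array}
\qquad
\begin{array}{c|cccc}
v\in Q\cap E&C&C'&C''&C^*\\\hline
\text{sees $C_0$ in blue}&\text{no}&\text{yes}&\text{yes}&\text{no}\\
\text{sees $M_0$ in blue}&\text{yes}&\text{yes}&\text{no}&\text{no}
\end{array}
\]
Each ``no'' implies that $v$ is joined to almost all of the set in the other colour.

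Next we partition the vertices outside $P\cup Q$. Let $M$ consist of $M_0$, the centres of the stored cherries, and the vertices that see $A_0$ in red and $C_0$ in blue. Every remaining vertex sees both $A_0$ and $C_0$. Let $D$ consist of those that see $A_0$ in blue and $C_0$ in red. The rest see both sets in red, or both in blue, and form sets $X^*$ and $Y^*$ respectively.

Considering bridges on three vertices gives
\begin{equation}\label{eq:stars}
X^*\cup C^*\subset\{x\}\qquad\text{and}\qquad Y^*\cup A^*\subset\{y\}.
\end{equation}
For the same reason, a vertex of $D\sm\{x,y\}$ has no neighbour in $M_0$ and no red neighbour in $A_0$. It is therefore blue to almost all of $A_0$.

In the next two claims we cover $E$ by cherries and paths with $O(|E|)$ vertices in total. As $|E|=o(\tau)$, a vertex that sees a set always has unused neighbours there during this process. The stored cherries that we need are taken before any other cherries, and the rest are ignored.

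\subsection{Omitting a cycle}
We first try to avoid a red cycle on $C_0$.

\begin{claim}\label{cla:small}
We have $|M|+|Y^*|+|C'|+|C''|\le|C|+2|C^*|-1$.
\end{claim}

\begin{proof}
Otherwise $g:=|M|+|Y^*|+|C'|+|C''|-|C|-2|C^*|$ is non-negative. Note that $g=o(n)$. We make the following vertices of $E$ centres of blue cherries: those in $M\cup Y^*\cup C'\cup C''$, with ends in $C_0$; those in $C$, with ends in $M_0$; and those in $P\cup D$ that see $A_0$ in blue, with ends in $A_0$.

What remains of $E$ is $X^*\cup C^*$, together with some vertices of $P$ that are red to almost all of $A_0$. If $C^*=\{x\}$, make $x$ the centre of a red cherry with ends in $M_0$. If $X^*=\{x\}$, recall that $x$ has a non-null red neighbourhood in $A_0$. Pick $g$ further vertices of $M_0$. Using common red neighbours in $A_0$, join the remaining vertices of $E$, the red cherry if present, and these $g$ vertices into one null red cycle. (A single vertex needs no joining.)

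This cycle takes exactly $g+2|C^*|$ vertices from $M_0$ and none from $C_0$. By the definition of $g$, the blue cherries with ends in $M_0\cup C_0$ give imbalance zero on the rest of $(M_0,C_0)$. Lemma~\ref{lem:close} gives blue cycles on $(M_0,C_0)$ and on $A_0$ that cover everything else, a contradiction.
\end{proof}

Next we try to avoid a blue cycle on $(M_0,C_0)$. The main difficulty is to cover $C'$. Put
\[
\theta=\big(|A|+|A^*|-|A''|\big)-\big(|C|+|C^*|-|C''|\big).
\]

\begin{claim}\label{cla:key}
If $\theta\ge0$, then $\theta=0$ and some vertex of $C'$ is joined in blue to every vertex of $A'$.
\end{claim}

This claim implies Lemma~\ref{lem:critical}. Mirroring changes the sign of $\theta$, so we may assume $\theta\ge0$. Then $\theta=0$, and both the claim and its mirror image apply. They give a vertex $v\in C'$ that is blue to all of $A'$, and a vertex $u\in A'$ that is red to all of $C'$. The edge $uv$ has both colours, which is the desired contradiction.

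\begin{proof}[Proof of Claim~\ref{cla:key}]
Suppose that $\theta\ge0$ and that the conclusion fails. Then
\begin{equation}\label{eq:gain}
\text{$\theta\ge1$, or every vertex of $C'$ has a red neighbour or a non-neighbour in $A'$.}
\end{equation}
Let $p=|C'|$ and $\xi=|X^*|+|C^*|\le1$.

\smallskip\noindent\emph{Step 1: Two inequalities.}
By \eqref{eq:Delta} we have $n\ge|P|+|Q|+\Delta+1$. With Claim~\ref{cla:small}, this gives
\[
|D|-\Delta\ge1-|M|-|Y^*|-|X^*|\ge2+p+|C''|-|C|-2|C^*|-|X^*|.
\]
Adding $|A|$ and using the definition of $\theta$, we obtain
\begin{equation}\label{eq:extra}
|A|+|D|-\Delta\ge p+2+\theta-\xi-|A^*|.
\end{equation}
Now put $h=|A|+|A'|+|C''|+|C^*|-|M|-|A''|$. By Claim~\ref{cla:small} again,
\begin{equation}\label{eq:h}
h=\theta+|A'|-|A^*|+|C|+2|C^*|-|M|\ge p+1+\theta+|A'|-|A^*|.
\end{equation}

\smallskip\noindent\emph{Step 2: The edges at $C'$.}
Call an edge at a vertex of $C'$ \emph{useful} if it goes to $A\cup D$, or if it is red and goes to $A'$. By \eqref{eq:Delta}, \eqref{eq:gain} and \eqref{eq:extra}, every vertex of $C'$ has at least $p+3-\xi-|A^*|$ useful edges.

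A useful blue edge extends to a blue bridge by adding vertices of $C_0$ and $A_0$, so it contains $y$. Call $y$ \emph{special} if $y\in C'$ and it has two useful blue edges $yz_1$ and $yz_2$. In that case we set aside the path $z_1yz_2$ and let $C_1=C'\sm\{y\}$. Then $A^*=\es$ by \eqref{eq:stars}, and no vertex of $C_1$ has a useful blue edge. If $y$ is not special, let $C_1=C'$. Each vertex of $C_1$ then has at most $1-|A^*|$ useful blue edges. Put $p_1=|C_1|$. In both cases, each vertex of $C_1$ has at least $p_1+2-\xi$ useful red edges avoiding the vertices set aside. We consider only these edges.

Call $A\cup A'$ and $D$ the two \emph{sides}. Vertices of the first side have red neighbours in $M_0$, and vertices of the second have red neighbours in $C_0$. So a red cherry with centre in $C_1$ and one end on each side must contain $x$. If $\xi=1$, there is no such cherry by \eqref{eq:stars}. If $\xi=0$, then at any vertex of $C_1\sm\{x\}$, all but at most one of the edges go to the same side. In either case, every vertex of $C_1\sm\{x\}$ has at least $p_1+1$ red neighbours on one side. If $x\in C_1$, then $\xi=0$ and $x$ has at least three edges, two of which go to the same side.

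\smallskip\noindent\emph{Step 3: Covering $C_1$ by red paths.}
We go through $C_1$, starting with $x$ if $x\in C_1$. At each vertex we select two edges to one side, keeping the selected edges a union of disjoint paths. This is possible for the first vertex. Suppose that $i$ vertices have been treated, where $1\le i<p_1$, and that they lie on $q\ge1$ paths. Exactly $i-q$ vertices of the sides are inner vertices of these paths. So the next vertex has, on one side, at least $p_1+1-(i-q)\ge3$ neighbours that are not inner vertices. Two of them are not the two ends of one path, and we select the edges to these two.

We obtain a family $\mathcal F$ of red paths covering $C_1$. Each alternates between $C_1$ and one of the sides, and has both ends on that side.

\smallskip\noindent\emph{Step 4: The three cycles.}
Extend each path of $\mathcal F$ by a red edge at both ends, into $M_0$ if its side is $A\cup A'$, and into $C_0$ if its side is $D$. Among the vertices of $E$ not yet covered or set aside, we make the following centres of red cherries:
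\begin{itemize}
\item those in $A\cup A'\cup C''\cup C^*$, with ends in $M_0$;
\item those in $M\cup A''$, with ends in $A_0$;
\item those in $C\cup D\cup X^*$, with ends in $C_0$.
\end{itemize}
The stored red cherries can be used here. Their ends avoid $N_G(Q)$, whereas every vertex of $A_0$ used in Steps~2 and~3 has a neighbour in $C'\subset Q$.

Consider $(A_0,M_0)$ without the vertices set aside, and let $h'$ be its imbalance with respect to the red paths with ends in $A_0\cup M_0$. Each vertex of $A\cup A'\cup C''\cup C^*$ that is a block or a centre contributes $1$ to $h'$, and each vertex of $M\cup A''$ contributes $-1$; here ends of cherries are counted as they would be without the cherry. A path of $\mathcal F$ with $j$ vertices of $C_1$ and $j+1$ vertices of $A\cup A'$ contributes $1$ in place of $j+1$. So if $y$ is not special, then $h'\ge h-p\ge0$ by \eqref{eq:h}. If $y$ is special, then \eqref{eq:h} and \eqref{eq:gain} give
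\[
h'\ge h-(p-1)-2\ge\theta+|A'|\ge1.
\]
In both cases $h'=o(n)$.

It remains to cover the path $z_1yz_2$ if $y$ is special, or the vertex $y$ if $y\in A^*\cup Y^*$. In the first case, $z_1$ and $z_2$ lie in $A\cup D$. Each is blue to almost all of $A_0$, except that one of them may be $x$, which then has a non-null blue neighbourhood in $A_0$. So their common blue neighbourhood in $A_0$ is not null. In the second case, the blue neighbourhood of $y$ in $A_0$ is not null. Inside the relevant neighbourhood we greedily find a blue path on $h'$ unused vertices, and this completes a blue cycle. If neither case applies, we take any blue cycle on $h'$ unused vertices of $A_0$.

The imbalance is now zero. Lemma~\ref{lem:close} gives a red cycle on $(A_0,M_0)$ and a red cycle on $C_0$ that cover all other vertices. This is a partition into three monochromatic cycles, a contradiction.
\end{proof}

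\section{Constructions: The proofs of Propositions~\ref{prop:sharp} and~\ref{prop:five}}\label{sec:constructions}

Both constructions rely on one observation. Suppose that a set $S$ spans no red edge and has fewer than $|S|$ red neighbours. A red cycle with at least two vertices contains at least as many red neighbours of $S$ as vertices of $S$. So in any partition into monochromatic cycles, some vertex of $S$ lies on a blue cycle or forms a cycle by itself. The same holds with the colours exchanged.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $k=\lceil n/3\rceil$. Take disjoint sets $A,C,M$ with $|A|=|C|=k-1$ and $|M|=n-2k-3$, so that $1\le|M|\le k-3$. Add a set $D=\{d_1,d_2,d_3\}$ and two vertices $u,v$.
\begin{itemize}
\item The red edges are all pairs inside $C$, inside $M$, between $A$ and $M$, between $C$ and $D$, and between $u$ and $A\cup M$, together with the triangle $uvd_1$.
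\item The blue edges are all pairs inside $A\cup D$, between $M$ and $C$, and between $v$ and $M\cup C$, together with $ud_2$ and $vd_2$.
\end{itemize}
A vertex of $A$ misses exactly $C\cup\{v\}$, and a vertex of $C$ misses $A\cup\{u\}$. The vertex $u$ misses $C\cup\{d_3\}$, and $v$ misses $A\cup\{d_3\}$. A vertex of $M$ misses $D$, and a vertex of $D$ misses a subset of $M\cup\{u,v\}$. So the minimum degree is $n-1-k=\lfloor2n/3\rfloor-1$.

Consider a partition into monochromatic cycles. The red neighbourhood $M\cup\{u\}$ of $A$ is smaller than $A$, and $d_2$ is a cut vertex of the blue graph. By the observation, some cycle meets $A$ and lies in $A\cup D$. Similarly, as $d_1$ is a cut vertex of the red graph, another cycle meets $C$ and lies in $C\cup D$. No third cycle can contain all of $M\cup\{u,v\}$. It cannot be blue, since $u$ has only one blue neighbour, and it cannot be red, since $u$ separates $v$ from $M$ in the red graph.
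\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $k=\lfloor(n-7)/21\rfloor\ge1$. Partition $n$ vertices into seven sets with
\begin{gather*}
|S_1|=3k+1,\qquad|S_2|\ge5k+1,\qquad|S_3|=4k+3,\qquad|T|=3k+2,\\
|F_1|=2k,\qquad|F_2|=k,\qquad|F_3|=3k,
\end{gather*}
and fix $w\in F_3$.
\begin{itemize}
\item The red edges are all pairs inside each $S_i$, between $S_i$ and $F_i\sm\{w\}$ for each $i$, and between $S_1$ and $T$.
\item The blue edges are all pairs inside $F_1\cup F_3$, inside $T\cup F_2$, between $S_1$ and $F_3$, between $S_2$ and $F_1\cup F_3$, and between $S_3$ and $T\cup F_2$.
\end{itemize}
Vertices of $S_1$, $S_2$, $S_3$ and $T$ have degree at least $11k+2$, $11k$, $11k+3$ and $11k+5$ respectively. All others have degree at least $13k$. So the minimum degree is at least $11k\ge11n/21-15$.

Consider a partition into monochromatic cycles. Each $S_i$ spans no blue edge and is larger than its blue neighbourhood. So it contains a vertex $v_i$ whose cycle is red or a single vertex. The set $T$ spans no red edge and is larger than its red neighbourhood $S_1$. So it contains a vertex $v_4$ whose cycle is blue or a single vertex. The same is true of the cycle of $w$, which has no red edges. Now $v_1,v_2,v_3$ lie in different red components, and $v_4,w$ lie in different blue components. Hence these five vertices lie on five different cycles.
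\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proof gives no explicit value of $n_0$, and we do not know whether Theorem~\ref{thm:main} holds for all~$n$. Nor does it settle the conjecture of Arras~\cite{Arras} that, for large $n$, three cycles suffice whenever $\deg(u)+\deg(v)\ge4n/3$ for all non-adjacent vertices $u,v$.

Let $\delta_k$ be the infimum of all $\delta$ such that every large $2$-edge-coloured $n$-vertex graph of minimum degree at least $\delta n$ has a partition into $k$ monochromatic cycles. Theorem~\ref{thm:stability} and Proposition~\ref{prop:five} give $11/21\le\delta_4<2/3$. We have no reason to believe that $11/21$ is optimal. By~\cite{KLLP}, $\delta_k=1/2$ for all large $k$.

\begin{problem}
Determine $\delta_4$, and find the least $k$ with $\delta_k=1/2$.
\end{problem}

\end{document}
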